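\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\NAV}{\mathrm{NAV}}

\begin{document}
\title{Asymptotic velocity for four bodies\\ by convexity and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Knauf concerns four bodies in $d\ge3$ dimensions, with central pair
potentials that have moderate singularities and decay like $\|q\|^{-\vep}$. It states
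that asymptotic velocities exist almost everywhere on each energy surface.

We give a short, self-contained proof for $d\ge4$, and for $d=3$ with $\vep>2/3$.
This includes gravitational and electrostatic forces. For $d=3$ and $\vep\le2/3$ we do
not reach the full statement. One class of global orbits is left over, and the original
argument does not appear to treat that class either.
\end{abstract}

\section{Introduction}

Point masses $m_1,\dots,m_n>0$ at pairwise distinct positions $q_i\in\R^d$ move
according to the Hamiltonian
\[
H=K+V,\qquad K(p)=\sum_i\frac{\|p_i\|^2}{2m_i},\qquad V(q)=\sum_{i<j}V_{i,j}(q_i-q_j),
\]
with $V_{i,j}\in C^2(\R^d\setminus\{0\})$. Let $\cP$ be the phase space, $\Phi$ the flow,
and $T(x)\in(0,\infty]$ the forward escape time of $x\in\cP$. The \emph{asymptotic
velocity} of $x$ is
\begin{equation}\label{av}
\lim_{t\nearrow T(x)} q(t,x)/t\ \in\R^{dn},
\end{equation}
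and $\NAV\subseteq\cP$ denotes the set where this limit fails to exist. We put
$\NAV_E:=\NAV\cap\Sigma_E$, where $\Sigma_E:=H^{-1}(E)$ carries the Liouville measure
$\sigma_E$ on its regular points.

For long-ranged potentials without singularities, $\NAV$ is empty by a theorem of
Derezi\'nski \cite{De}. Four gravitating bodies, in contrast, can leave to infinity in
finite time (Xue \cite{Xu}). On a line, with binary collisions regularized, they can also
expand faster than linearly for all time (Saari and Xia \cite{SX}). For four bodies, escape
in finite time has measure zero by work of Saari \cite{Sa} and Fleischer \cite{Fl}; see
Quaschner \cite{Qu} for recent extensions to larger systems. Knauf \cite{Kn} included
infinite escape times, for the following potentials.

\begin{definition}
$V$ is \textbf{admissible} if each $V_{i,j}(q)$ depends only on $\|q\|$ and, for some
$\vep>0$, $\alpha\in(0,2)$, $I>0$ and all multi-indices with $|\beta|\le2$,
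\[
|\partial_\beta V_{i,j}(q)|\le I\|q\|^{-\vep-|\beta|}\quad(\|q\|\ge1),\qquad
|\partial_\beta V_{i,j}(q)|\le I\|q\|^{-\alpha-|\beta|}\quad(0<\|q\|\le1).
\]
\end{definition}

\begin{example}[Newton and Coulomb]
The potentials $V_{i,j}(q)=I_{i,j}/\|q\|$, with $I_{i,j}$ of either sign, are admissible
with $\vep=\alpha=1$.\hfill$\Diamond$
\end{example}

On a four-body orbit in $\NAV$, a \emph{messenger} cluster passes infinitely often
between two other clusters. We call the orbit \emph{slow} if the velocity of the messenger
relative to its target tends to zero (Definition \ref{def:slow}). We prove the following.

\begin{main}
Let $n=4$, $d\ge3$, $E\in\R$, and let $V$ be admissible. Then $\NAV$ and $\NAV_E$ are
Borel sets.
\begin{enumerate}[1.]
\item If $d\ge4$, then $\sigma_E(\NAV_E)=0$. In fact \eqref{av} exists whenever the angular
momentum $L$ about the center of mass satisfies $L\wedge L\ne0$.
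\item If $d=3$ and $\vep>2/3$, then $\sigma_E(\NAV_E)=0$.
\item If $d=3$ and $\vep\le2/3$, then $\sigma_E$-almost every $x\in\NAV_E$ is slow. Slow
orbits have $T=\infty$, so non-collision singularities have measure zero in this case too.
\end{enumerate}
\end{main}

\begin{remark}[What is not proved]
The theorem of \cite{Kn} asserts $\sigma_E(\NAV_E)=0$ in Case 3 as well. We have not
proved this. The estimates of \cite{Kn} seem to us to pass over the slow orbits;
Remark \ref{rem:slow} identifies the step in question.\hfill$\Diamond$
\end{remark}

The closest earlier work is \cite{Kn} itself. From it we take the messenger, the idea
that reversing the messenger requires a very close encounter, and the idea that aiming at
the next target costs phase space volume. That $L$ has rank at most two is observed there
for a kinematical model. We prove it for the true motion, which settles $d\ge4$ with no
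volume estimate. Theorem \ref{thm:Z} is a form of the dichotomy of von Zeipel \cite{Ze},
Marchal and Saari \cite{MS}, and Fleischer \cite{Fl}. Its proof simplifies the device of
maximizing over cluster decompositions, due to Graf \cite{Gr}; see also \cite{De}.
Lemma \ref{lem:Hopf} is a standard argument for dissipative flows, going back to
Hopf \cite{Ho}. It replaces the Poincar\'e surface method of Fleischer and Knauf \cite{FK}.

No result of these papers is assumed below. We need no Graf partition, kinematical model,
exponential growth rates, limiting direction, or estimate of the energy exchanged with a
binary. The bounds on second derivatives of $V$ are not used.

\medskip\noindent\textbf{Content}\\
Section \ref{s2} reduces the theorem to two assertions, (A) and (B). Section \ref{s3}
constructs the passages of the messenger and shows that it has to turn between them.
Section \ref{s4} deduces close encounters, which give (A), and then the alignment of the
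clusters. Section \ref{s5} contains the convexity argument and the volume count for (B).

\section{Reduction to two assertions}\label{s2}

\subsection{Notation}

Let $N:=\{1,2,3,4\}$. A nonempty $C\subseteq N$ has mass $m_C$ and barycenter $q_C$, and
$m_\emptyset:=0$. Dividing masses and potentials by $m_N$, we assume $m_N=1$. We put
$m_*:=\min_im_i$. By lowering $\vep$ and raising $\alpha$ we can assume $\vep<1<\alpha$,
while staying in the same case of the theorem. Then for all $q\ne0$
\begin{equation}\label{U}
|V_{i,j}(q)|+\|q\|\,\|\nabla V_{i,j}(q)\|\lesssim U(\|q\|),\qquad U(r):=r^{-\alpha}+r^{-\vep}.
\end{equation}
The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant
factors. Along an orbit, these factors may depend on the orbit but not on time. The largest
and smallest distances between bodies are $D$ and $\rho$. We write $\hat y:=y/\|y\|$, and
$\|y\wedge y'\|$ is the area spanned by $y$ and $y'$. Since the forces are central,
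$L=\sum_iq_i\wedge p_i$ is conserved.

\subsection{The center of mass}

Let $\cP_0\subseteq\cP$ be given by $q_N=0$ and $p_N:=\sum_ip_i=0$. We equip it with
Lebesgue measure and set $\NAV_0:=\NAV\cap\cP_0$. Then $\cP=\R^{2d}\times\cP_0$ and
$\NAV=\R^{2d}\times\NAV_0$.

\begin{lemma}[Energy surfaces]\label{lem:com}
$\NAV$ and $\NAV_E$ are Borel sets. If $Y\subseteq\cP_0$ is a null set, then
$(\R^{2d}\times Y)\cap\Sigma_E$ is a $\sigma_E$-null set for every $E$.
\end{lemma}

\begin{proof}
The flow is continuous on an open domain, and existence of \eqref{av} is a Cauchy condition
that can be tested at rational times. This gives the first claim.

We have $H=\frac12\|p_N\|^2+H(x_0)$ with $x_0\in\cP_0$. In the regular part of $\Sigma_E$,
the set $\{p_N=0\}$ is a submanifold of codimension $d$, and so is null. On its complement,
$(q_N,\hat p_N,x_0)$ are coordinates in which $\sigma_E$ has a continuous density. Now apply
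Fubini's theorem.
\end{proof}

From now on we work in $\cP_0$.

\subsection{The size of the system}

The following result is proved in Section \ref{s51}, using only \eqref{U}.

\begin{theorem}[von Zeipel, convex form]\label{thm:Z}
Let $x\in\NAV_0$, $t_*\in(0,T)$ and $\gamma:=2/(2+\vep)$. If $\kappa$ is large, then
\begin{equation}\label{G}
G(t):=\max_{C\subseteq N}\Big(\Big\|\sum_{i\in C}m_iq_i(t)\Big\|-\kappa t^\gamma m_C(1-m_C)\Big)
\end{equation}
is convex on $[t_*,T)$, and $G(t)/t\to\infty$ as $t\nearrow T$.
\end{theorem}

Directly from \eqref{G},
\begin{equation}\label{GD}
\tfrac12m_*D-\kappa t^\gamma\le G\le D .
\end{equation}
So on $\NAV_0$ we have $D/t\to\infty$. By convexity the left derivative $\dot G$ tends to
infinity too. At late times, then, $\dot G\ge1$ and $m_*D/3\le G\le D$, which gives
\begin{equation}\label{Dint}
D(t')\ge\tfrac13m_*D(t)\quad(t'\ge t),\qquad \int_t^TD^{-1-\vep}\,dt'\lesssim D(t)^{-\vep}.
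\end{equation}
A maximizing term in \eqref{G} touches $G$ from below, so its derivative is at least
$\dot G$. Hence $K\to\infty$. Since $K=H-V\lesssim1+U(\rho)$, it follows that
\begin{equation}\label{rho}
\rho\to0\qquad\text{and}\qquad K\lesssim\rho^{-\alpha}.
\end{equation}

\subsection{An integral criterion}

\begin{lemma}[Time integrals]\label{lem:Hopf}
If $f\ge0$ is an integrable Borel function on $\cP_0$, then
$\int_0^{T(x)}f(\Phi_tx)\,dt<\infty$ for almost every $x\in\NAV_0$.
\end{lemma}

\begin{proof}
For $j\in\N$ let $Y_j$ be the Borel set of those $x$ with $\|q(0,x)\|<j$ and
$\|q(t,x)\|\ge j$ for $j\le t<T(x)$. These sets cover $\NAV_0$, because $D/t\to\infty$.
Two visits of one orbit to $Y_j$ are less than $j$ apart in time. So by the theorems of
Liouville and Fubini,
\[
\int_{Y_j}\int_0^{T(x)}f(\Phi_tx)\,dt\,dx
=\int_{\cP_0}f(x')\,\big|\{t\ge0\mid\Phi_{-t}x'\in Y_j\}\big|\,dx'\le j\int_{\cP_0}f<\infty.
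\qedhere
\]
\end{proof}

We shall prove two assertions.
\begin{enumerate}
\item[\textbf{(A)}] $L\wedge L=0$ on $\NAV_0$.
\item[\textbf{(B)}] For $d=3$ there are integrable Borel functions $f_\Lambda\ge0$ on $\cP_0$
$(\Lambda\in\N)$ with the following property. If $x\in\NAV_0$, and if $\vep>2/3$ or $x$ is
not slow, then $\int_0^{T(x)}f_\Lambda(\Phi_tx)\,dt=\infty$ for some $\Lambda$.
\end{enumerate}
For $d\ge4$ the polynomial map $L\wedge L$ does not vanish identically on $\cP_0$, since $L$
takes the value $e_1\wedge e_2+e_3\wedge e_4$ (see \eqref{Jac}). So (A) implies that $\NAV_0$
is null. For $d=3$, Lemma \ref{lem:Hopf} shows that the points covered by (B) form a null
set. With Lemma \ref{lem:com} this proves the main theorem, apart from the claim $T=\infty$
for slow orbits. That claim is Lemma \ref{lem:global}.

\section{Kinematics}\label{s3}

In Sections \ref{s3} and \ref{s4} we fix an orbit in $\NAV_0$ and consider only late times.
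We also fix a small $\eta>0$ that depends only on the masses. Constants in $O(\eta)$ depend
only on the masses, whereas constants in $\lesssim$ may depend on $\eta$.

\subsection{Passages}

Link two bodies at time $t$ if their distance is at most $\eta D(t)$. The connected
components of this graph are the \emph{clusters}. They have diameter at most $3\eta D$, so
there are at least two. Since $\rho\to0$, there are at most three.

A partition of $N$ is \emph{separated} if bodies in different blocks are at least $\eta D$
apart. Internal forces do not accelerate a barycenter, so \eqref{Dint} gives:
\begin{equation}\label{free}
\text{on an interval $[t,t']$ of separation, the velocities of the blocks vary by }
\lesssim D(t)^{-\vep}.
\end{equation}

A \emph{split} is a partition into two blocks. Let $Z_\cS$ be the set of times at which the
clusters form the split $\cS$, and let $Z:=\bigcup_\cS Z_\cS$. Being unlinked is an open
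condition, so the cluster partition at times near $t$ refines the one at $t$. Therefore the
disjoint sets $Z_\cS$ are closed, and the cluster partition is locally constant outside $Z$.

Choose a split $\cS_0$ and a time $b_0\in Z_{\cS_0}$. Inductively, let $b_k$ be the first time
after $b_{k-1}$ in $Z\setminus Z_{\cS_{k-1}}$, and let $\cS_k$ be its split. Let $a_k$ be the
last time before $b_k$ in $Z_{\cS_{k-1}}$.

If this construction could not start, or if it stopped, then one partition would be separated
at all late times and would be the cluster partition at times arbitrarily close to $T$. By
\eqref{free} its barycenters would be $O(t)$. At those times $D\le O(t)+6\eta D$, contrary to
$D/t\to\infty$.

So there are infinitely many \emph{passages} $[a_k,b_k]$. They tend to $T$, because the
$Z_\cS$ are closed and disjoint. By construction, $\cS_k$ is separated on $[a_k,b_{k+1}]$.

All statements below are for large $k$, and we mostly omit this index. On $(a,b)$ there are
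three fixed clusters, which we number so that
\[
\cS_{k-1}=\{C_1\cup C_2,\,C_3\},\qquad \cS_k=\{C_1,\,C_2\cup C_3\}.
\]
Thus $C_2$ is the messenger and $C_3$ is its target. One of the three clusters is a pair.
Its relative position $z$ satisfies $\|z\|=\rho$ on $[a,b]$. With these sets $C_i$ we define,
for all times,
\begin{align*}
u&:=q_{C_2}-q_{C_1},& X_u&:=q_{C_3}-q_{C_1\cup C_2}=v+\mu u,\\
v&:=q_{C_3}-q_{C_2},& X_v&:=q_{C_2\cup C_3}-q_{C_1}=u+\mu'v .
\end{align*}
Here $\mu,\mu'\in[m_*,1-m_*]$ are mass ratios. All four vectors have length at most $D$.
For $y\in\{u,v\}$ the vectors $X_y,y,z$ are Jacobi coordinates. So, with the corresponding
reduced masses $c_i>0$,
\begin{equation}\label{Jac}
L=c_1X_y\wedge\dot X_y+c_2\,y\wedge\dot y+c_3\,z\wedge\dot z,\qquad
2K=c_1\|\dot X_y\|^2+c_2\|\dot y\|^2+c_3\|\dot z\|^2 .
\end{equation}
By \eqref{rho},
\begin{equation}\label{spin}
\|z\wedge\dot z\|\lesssim\rho^{1-\alpha/2}=o(1)\qquad\text{whenever }\|z\|=\rho .
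\end{equation}

\begin{definition}\label{def:slow}
The orbit is \textbf{slow} if $\dot v(a_k)\to0$ as $k\to\infty$, where $v$ belongs to the
$k$-th passage. A point of $\cP$ is slow if the orbit of its component in $\cP_0$ is.
\end{definition}

\subsection{The messenger has to turn}

At the ends of a passage there are only two clusters. Hence
\begin{equation}\label{ends}
\begin{aligned}
\text{at time }a:&\quad \|u\|=O(\eta)D,&\quad \|v\|,\ \|X_u\|&=(1+O(\eta))D,\\
\text{at time }b:&\quad \|v\|=O(\eta)D,&\quad \|u\|,\ \|X_v\|&=(1+O(\eta))D.
\end{aligned}
\end{equation}

\begin{lemma}[Expansion]\label{lem:exp}
We have $\|X_u\|\ge\|X_u(a)\|$ on $[a,b]$, and $\|X_v\|\ge\|X_v(b)\|$ on $[b,b_{k+1}]$. Moreover,
\begin{equation}\label{grow}
D(a_k)\le(1-m_*/2)\,\min\big(D(b_k),D(a_{k+1})\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider a time $s$ with two clusters $B,B'$, and let $X:=q_B-q_{B'}$. At that time
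\[
\sum_{i\in C}m_iq_i=\Big(\frac{m_{C\cap B}}{m_B}-\frac{m_{C\cap B'}}{m_{B'}}\Big)m_Bm_{B'}X+O(\eta)D .
\]
The bracket has modulus at most $1-m_*$ unless $C\in\{B,B'\}$. As $t^\gamma=o(D)$, the
maximizing term in \eqref{G} is therefore $m_Bm_{B'}(\|X\|-\kappa t^\gamma)$. Its derivative
at $s$ is at least $\dot G\ge1$, so $\langle\dot X(s),\hat X(s)\rangle\ge1$. By \eqref{free},
$\langle X(t),\hat X(s)\rangle$ keeps increasing while the split stays separated. Taking
$s=a$ and $s=b$ gives the first two claims. With \eqref{ends} they yield
\[
D(a)\le(1+O(\eta))\|X_u(b)\|\le(\mu+O(\eta))D(b),\qquad D(b)\le(1+O(\eta))D(a_{k+1}).
\]
Since $\mu\le1-m_*$, this proves \eqref{grow}.
\end{proof}

The duration, size and speed of the passage are
\[
\tau:=b-a,\qquad R:=D(a),\qquad P:=D(b)/\tau .
\]
Both $R$ and $P\ge D(b)/b$ tend to infinity. By \eqref{free}, $\dot u$ and $\dot v$ stay within
$o(1)$ of their mean values over $[a,b]$. So \eqref{ends} and \eqref{grow} give, on $[a,b]$,
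\begin{equation}\label{vel}
\|\dot u\|=(1+O(\eta))P,\qquad \dot v=-v(a)/\tau+O(\eta)P,\qquad\|\dot v\|\le P .
\end{equation}

\begin{lemma}[Turning]\label{lem:turn}
There is a time $t\in[a_{k-1},a]$ with $\|\dot u(t)-\dot u(a)\|>3\eta P$.
\end{lemma}

\begin{proof}
Suppose not, and let $\tau':=a-a_{k-1}$. Then $P\tau'/2\le\|u(a)-u(a_{k-1})\|\le2R$.
By \eqref{free}, $\dot X_u$ varies by $o(1)$ on $[a_{k-1},a]$. So the formula in \eqref{vel} for
$\dot v=\dot X_u-\mu\dot u$ also holds on this interval. Integrating it gives
\[
v(a_{k-1})=(1+\tau'/\tau)\,v(a)+O(\eta)R .
\]
Hence $D(a_{k-1})\ge(1-O(\eta))R$, which contradicts \eqref{grow} for $k-1$.
\end{proof}

\section{Dynamics}\label{s4}

\subsection{Close encounters and assertion (A)}

For $y\in\{u,v\}$ put
\[
w=w_y:=\|\dot y(a)\|,\qquad r=r_y:=A\,(w^{-2/\alpha}+w^{-2/\vep}),
\]
where $A\ge1$ is a large constant, fixed in the next proof. Then $U(r)\le2A^{-\vep}w^2$.
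So beyond the distance $r$, the interaction of the two clusters joined by $y$ is small
compared with their relative kinetic energy.

We call $y$ \emph{ballistic} if $r\le\eta^2R$. In that case $w\ge R^{-\vep/2}$, and hence
$R^{-\vep}=o(w)$. Otherwise $w\lesssim R^{-\vep/2}$. The vector $u$ is always ballistic,
since $r_u\to0$.

\begin{lemma}[Close encounters]\label{lem:enc}
Let $y$ be ballistic. There is a time $s$ with $\|y(s)\|\le2r$, which lies in $(a_{k-1},a)$ if
$y=u$ and in $(b,b_{k+1})$ if $y=v$, such that
\begin{equation}\label{enc}
\|z\|=\rho,\qquad\|\dot y-\dot y(a)\|\le\eta w,\qquad\|y(t)\|\asymp r+w|t-s|
\end{equation}
on the smallest interval containing $s$ and $[a,b]$.
\end{lemma}

\begin{proof}
Put $J_u:=[a_{k-1},b]$ and $J_v:=[a,b_{k+1}]$. On $J_y$, the two sets $C_i$ joined by $y$ are
at least $\eta D$ away from the third, and $\eta D>r$. The last inequality follows from
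$r\to0$ if $y=u$, and from \eqref{Dint} if $y=v$. Also $\int_{J_y}D^{-1-\vep}dt=o(w)$ by
\eqref{Dint}.

Let $J\subseteq J_y$ be the largest interval containing $[a,b]$ on which
\begin{enumerate}[(i)]
\item bodies in different sets $C_i$ are at least $r$ apart, and
\item $\|\dot y-\dot y(a)\|\le\eta w$.
\end{enumerate}
Both inequalities are strict on $[a,b]$.

\begin{enumerate}[1.]
\item \emph{The pair persists.} On $J$ we have $K\gtrsim w^2$, so $\rho\lesssim w^{-2/\alpha}$ by
\eqref{rho}. For large $A$ this gives $\rho\le r/2$, and then $\|z\|=\rho$ by (i). Distances
between bodies of the two sets joined by $y$ thus differ from $\|y\|$ by at most $r/2$.
Hence they are at least $\max(r,\|y\|/2)$, and $\|y\|\ge r/2$.

\item \emph{The deflection is small.} On $J$, the component of $y$ in the direction of
$\dot y(a)$ increases at rate at least $w/2$. Taking it as the variable of integration, we get
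from \eqref{U}
\[
\int_J\|\ddot y\|\,dt\lesssim o(w)+\frac1w\Big(U(r)+\int_r^\infty\frac{U(\zeta)}\zeta\,d\zeta\Big)
\lesssim o(w)+A^{-\vep}w .
\]
The constants do not depend on $A$. So for large $A$, (ii) is strict on all of $J$.

\item \emph{We have $J\ne J_y$.} For $y=u$ this follows from Lemma \ref{lem:turn}. Suppose that
$y=v$ and $J=J_v$. By Step 1, passage $k+1$ has the same three clusters. Its vector $u$ is our
$\pm v$, since both join the two clusters that share a block of $\cS_k$. By (ii) and
\eqref{vel}, $w=(1+O(\eta))P_{k+1}$. So $\dot v$ varies on $J$ by at most
$2\eta w\le3\eta P_{k+1}$. This contradicts Lemma \ref{lem:turn} for passage $k+1$.
\end{enumerate}
Thus $J$ has an end point $s$ in the interior of $J_y$, and there (i) is an equality for two
bodies. They belong to the two sets joined by $y$, so $\|y(s)\|\le2r$. The last relation in
\eqref{enc} follows from this, (ii), and $\|y\|\ge r/2$.
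\end{proof}

\begin{proof}[Proof of assertion (A)]
Apply Lemma \ref{lem:enc} with $y=u$. At time $s$ we have
$\|u\wedge\dot u\|\lesssim rw\lesssim P^{1-2/\alpha}\to0$. By \eqref{Jac} and \eqref{spin}, the
constant $L$ is the limit, as $k\to\infty$, of the decomposable bivectors
$c_1X_u(s)\wedge\dot X_u(s)$. Hence $L\wedge L=0$.
\end{proof}

The rest of this section is needed only for $d=3$.

\begin{lemma}[Slow orbits are global]\label{lem:global}
If the orbit is slow, then $T=\infty$.
\end{lemma}

\begin{proof}
Assume $T<\infty$. Follow the orbit from time $a$, within $[a,b_{k+1}]$, as long as bodies in
different sets $C_i$ are at distance at least $1$. During this time $\|z\|=\rho$ and $\ddot v$ is
bounded. As $\dot v(a)$ is bounded too, $\|v\|\ge R/2$. Since $\cS_k$ is separated, the
condition therefore persists up to $b_{k+1}$. So only one of the six distances is less than $1$
on $[a,b_{k+1}]$. But Lemma \ref{lem:enc}, applied to the vector $u$ of passage $k+1$, gives a
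time in this interval at which two distances are $o(1)$.
\end{proof}

\subsection{Alignment of the clusters}

The \emph{window} of the passage is the interval $[a,a+\eta R/P]\subseteq[a,b]$. By
\eqref{ends}, \eqref{vel} and $\|u\|\ge\eta D-\rho$, on the window
\begin{equation}\label{win}
\eta R/2\le\|u\|=O(\eta)R,\qquad\|v\|,\ \|X_u\|=(1+O(\eta))R .
\end{equation}
Fix a time $t_1$ in the window, and set
\[
h_1:=\|u\wedge v\|(t_1)/R,\qquad\ell_y:=\|y\wedge\dot y\|(t_1)\quad(y=u,v).
\]

\begin{lemma}[Aiming]\label{lem:aim}
If $y$ is ballistic, then $\ell_y\lesssim1+rw+R^{-\vep}h_1$.
\end{lemma}

\begin{proof}
Write $X:=X_y$. We work on the interval between $t_1$ and the time $s$ of Lemma \ref{lem:enc}.
Let $M:=1+\max\|y\wedge\dot y\|$ on this interval. By \eqref{Jac} and \eqref{spin},
$\|X\wedge\dot X\|\lesssim M$.

\begin{enumerate}[1.]
\item \emph{Lengths.} By \eqref{enc}, $\|y\|\lesssim\|y(t_1)\|\lesssim R$. We claim that
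$\|X\|\gtrsim R$.

For $y=u$ the interval has length $O(\eta)R/P$, and $\|\dot X\|\le3P$ by \eqref{free} and
\eqref{vel}. So the claim follows from \eqref{win}.

For $y=v$, the velocity bound in \eqref{enc} and $\|v(s)\|\le2\eta^2R$ give
$\|v\|\le(1+O(\eta))R$ on $[a,s]$. Now $\mu X_v=X_u-(1-\mu\mu')v$. So Lemma \ref{lem:exp} gives
$\mu\|X_v\|\ge(\mu\mu'-O(\eta))R$, first on $[a,b]$ and then on $[b,s]$.

In both cases $D\gtrsim R$, so the integral of $D^{-1-\vep}$ over the interval is
$\lesssim R^{-\vep}$.

\item \emph{Distance from the axis.} Let $h:=\|\hat X\wedge y\|$, so that $h(t_1)\lesssim h_1$.
The unit vector $\hat y$ has speed $\|y\wedge\dot y\|/\|y\|^2$, and similarly for $\hat X$. By
Step 1 both speeds are $\lesssim M/\|y\|^2$. So by \eqref{enc}, between $t_1$ and $t$ the
bivector $\hat X\wedge\hat y$ changes by
\[
\lesssim M\int_{|t-s|}^\infty\frac{d\zeta}{(r+w\zeta)^2}\lesssim\frac M{w\|y(t)\|}.
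\]
Multiplying by $\|y(t)\|\lesssim\|y(t_1)\|$ gives $h(t)\lesssim h_1+M/w$.

\item \emph{Torque.} Only forces between the two blocks joined by $X$ contribute to $\ddot X$.
Each is a multiple of some $q_i-q_j$, with a factor of modulus $\lesssim D^{-2-\vep}$. Moreover,
$q_i-q_j$ is a linear combination of $X,y,z$ with bounded coefficients. Thus
\[
\Big\|\frac d{dt}(X\wedge\dot X)\Big\|\lesssim D^{-1-\vep}(h+\|z\|).
\]
\end{enumerate}
At time $s$ we have $\|y\wedge\dot y\|\lesssim rw$. Integrating the torque, and using conservation
of $L$ together with \eqref{spin}, we obtain
\[
M\lesssim1+rw+R^{-\vep}(h_1+M/w).
\]
Since $R^{-\vep}=o(w)$, the term containing $M$ on the right can be absorbed.
\end{proof}

\begin{prop}[Alignment]\label{prop:align}
Let $W:=\max(w_v,R^{-\vep/2})$ and $\ell(W):=1+W^{1-2/\vep}$. On the window,
\[
\|\dot v\|\lesssim W,\qquad\|u\wedge v\|\lesssim\ell(W)R/P,\qquad
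\|u\wedge\dot u\|+\|X_u\wedge\dot X_u\|\lesssim1+R^{-\vep}\ell(W).
\]
\end{prop}

\begin{proof}
The first bound follows from \eqref{free}. Next,
\begin{equation}\label{ells}
\ell_u\lesssim1+R^{-\vep}h_1,\qquad\ell_v\lesssim\ell(W)+R^{-\vep}h_1 .
\end{equation}
For ballistic vectors this is Lemma \ref{lem:aim}. If $v$ is not ballistic, then
$W\asymp R^{-\vep/2}$, and simply $\ell_v\lesssim RW\asymp W^{1-2/\vep}$.

At time $t_1$ write $\dot y=\lambda_yy+\dot y^\perp$ with $\dot y^\perp\perp y$. Then
$\|\dot y^\perp\|\lesssim\ell_y/R$ by \eqref{win}. Insert this into
\[
X_u\wedge\dot X_u=v\wedge\dot v+\mu^2u\wedge\dot u+\mu\,(u\wedge\dot v+v\wedge\dot u).
\]
The left side has norm $\lesssim1+\ell_u$ by \eqref{Jac} and \eqref{spin}. We get
\[
|\lambda_u-\lambda_v|\,\|u\wedge v\|\lesssim1+\ell_u+\ell_v .
\]
By Lemma \ref{lem:enc}, the angle between $u(t_1)$ and $\dot u(t_1)$ is $O(\eta)$. So \eqref{vel}
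and \eqref{win} give $\lambda_u\ge P/(2\|u\|)\ge3P/R$ and $|\lambda_v|\le2P/R$. With \eqref{ells}
it follows that $Ph_1\lesssim\ell(W)+R^{-\vep}h_1$. Hence $h_1\lesssim\ell(W)/P$, which is the second
bound. Inserting it into \eqref{ells} gives the third.
\end{proof}

\section{Applicability of the integral criterion}\label{s5}

\subsection{Orbits in NAV escape}\label{s51}

We now prove Theorem \ref{thm:Z}. The point is that the term $m_C(1-m_C)$ forces a maximizing
set $C$ away from its complement.

\begin{lemma}[Convexity]\label{lem:conv}
Consider any orbit in $\cP_0$. Let $\delta>0$ be a $C^2$ function on $[t_*,T)$ with
$U(\delta)/\delta\lesssim-\ddot\delta$. If $\kappa$ is large, then for all unit vectors $e$ and all
$\lambda\in\R$ the function
\[
g_{e,\lambda}(t):=\max_{C\subseteq N}\Big(\sum_{i\in C}m_i\xi_i(t)-\kappa\delta(t)\,m_C(1-m_C)\Big),
\qquad\xi_i(t):=\langle q_i(t),e\rangle-\lambda t,
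\]
is convex on $[t_*,T)$.
\end{lemma}

\begin{proof}
A continuous function is convex if it is touched from below, at every point, by a $C^2$
function whose second derivative there is nonnegative. So it suffices to check the second
derivative of a maximizing term.

The terms for $C=\emptyset$ and $C=N$ are affine. Let another set $C$ be maximizing at time $t$,
and let $i\in C$ and $j\notin C$. Comparison with $C\setminus\{i\}$ and with $C\cup\{j\}$ gives
\[
\xi_i\ge\kappa\delta\,(1-2m_C+m_i),\qquad\xi_j\le\kappa\delta\,(1-2m_C-m_j).
\]
Hence $\|q_i-q_j\|\ge\xi_i-\xi_j\ge\delta$ if $\kappa\ge1/m_*$. The forces inside $C$ cancel, so
\[
\Big|\sum_{i\in C}m_i\ddot\xi_i\Big|\lesssim U(\delta)/\delta\lesssim-\ddot\delta,
\]
uniformly in $\kappa$, $e$ and $\lambda$. For large $\kappa$ this is dominated by the positive
contribution $-\kappa\ddot\delta\,m_C(1-m_C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
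The lemma applies to $\delta=t^\gamma$, because $\gamma(1+\vep)=2-\gamma$. So $G=\sup_eg_{e,0}$ is
convex. For any convex function $g$ on $[t_*,T)$, the quotient $g(t)/t$ has a limit in
$(-\infty,\infty]$ as $t\nearrow T$. Suppose that this limit is finite for $G$. Then $q/t$ is
bounded, by \eqref{GD}. We show that it converges, contrary to $x\in\NAV_0$.

Apply the lemma with $\delta=t^\gamma$ if $T=\infty$, and with $\delta=(T-t)^{2/(2+\alpha)}$ if
$T<\infty$. In both cases $\delta/t\to0$. So, for fixed $e$ and every $\lambda$,
\[
\sum_im_i\big(\langle q_i/t,e\rangle-\lambda\big)_+=g_{e,\lambda}(t)/t+o(1)
\]
has a finite limit $\varphi(\lambda)$. Every accumulation point $Q$ of $q/t$ satisfies
$\varphi(\lambda)=\sum_im_i(\langle Q_i,e\rangle-\lambda)_+$ for all $\lambda$. Thus each
$\langle Q_i,e\rangle$ is one of the finitely many corners of $\varphi$. The bounded continuous
function $\langle q_i/t,e\rangle$ therefore has only finitely many accumulation values, and so it
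converges. This holds for all $i$ and $e$.
\end{proof}

\subsection{Proof of assertion (B)}

Let $d=3$ and $\Lambda\in\N$. Take an ordered partition $(C_1,C_2,C_3)$ of $N$, with Jacobi
coordinates $X:=X_u$, $u$, $z$. For $R,P\ge1$ and $W>0$ define $\Omega(R,P,W)\subseteq\cP_0$ by
\begin{gather}
R/\Lambda\le\|X\|,\,\|u\|\le\Lambda R,\qquad\|u\wedge X\|\le\Lambda\,\ell(W)R/P,\label{O1}\\
\|z\|\le\Lambda P^{-2/\alpha},\qquad\|\dot z\|\le\Lambda\|z\|^{-\alpha/2},\label{O2}\\
\|u\wedge\dot u\|\le\Lambda,\qquad\|X\wedge\dot X\|\le\Lambda,\label{O3}\\
\|\dot X-\mu\dot u\|\le\Lambda W,\qquad|H|\le\Lambda.\label{O4}
\end{gather}

\begin{lemma}[Volume]\label{lem:vol}
Uniformly in $R$, $P$ and $W$, the set $\Omega(R,P,W)$ has measure
$\lesssim W\ell(W)^2P^{1-6/\alpha}$.
\end{lemma}

\begin{proof}
We choose the variables successively.
\begin{enumerate}[1.]
\item By \eqref{O1}, $X$ lies in a ball of radius $\lesssim R$. Given $X$, the vector $u$ lies in a
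cylinder of length $\lesssim R$ and radius $\lesssim\ell(W)/P$. This contributes $R^4\ell(W)^2P^{-2}$.
\item By \eqref{O2}, $(z,\dot z)$ contributes
$\int_{\|z\|\le\Lambda P^{-2/\alpha}}\|z\|^{-3\alpha/2}\,dz\lesssim P^{3-6/\alpha}$.
\item By \eqref{O3}, the component of $\dot u$ normal to $u$ and the component of $\dot X$ normal to
$X$ lie in discs of radius $\lesssim1/R$. This contributes $R^{-4}$.
\item There remain $\langle\dot u,\hat u\rangle$ and $\langle\dot X,\hat X\rangle$. The inequality
$|\langle\dot X-\mu\dot u,\hat X\rangle|\le\Lambda W$ confines them to a strip in $\R^2$ of width
$\lesssim W$. Along each line in that strip, $H$ is a quadratic polynomial in arc length with
leading coefficient $\gtrsim1$, by \eqref{Jac}. So $|H|\le\Lambda$ holds on a set of length
$\lesssim1$. This contributes $W$.\qedhere
\end{enumerate}
\end{proof}

Put $W_0:=R^{-\vep/2}$ if $\vep>2/3$, and $W_0:=1/\Lambda$ otherwise. Define
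\[
f_\Lambda:=\sum\frac PR\,\mathbf 1_{\Omega(R,P,W)} .
\]
The sum runs over the ordered partitions and over all $R,P,W\in2^{\mathbb Z}$ with $R,P\ge1$ and
$W_0\le W\le P$. Since $\vep<1$, we have $\sum_WW\ell(W)^2\lesssim P+W_0^{3-4/\vep}$. So
Lemma \ref{lem:vol} gives
\begin{equation}\label{sum}
\int_{\cP_0}f_\Lambda\ \lesssim\ \sum_PP^{3-6/\alpha}\ \sum_R\frac{1+W_0^{3-4/\vep}}R .
\end{equation}
The sum over $P$ converges because $\alpha<2$. In the sum over $R$, the terms are
$R^{-1}+R^{1-3\vep/2}$ if $\vep>2/3$, and they are $\lesssim R^{-1}$ otherwise. Hence $f_\Lambda$ is
integrable.

Now let $x\in\NAV_0$. If $\vep>2/3$, consider all late passages. They satisfy
$R^{-\vep}\ell(W)\le1+R^{1-3\vep/2}\le2$. If $\vep\le2/3$ and $x$ is not slow, consider infinitely
many passages on which $w_v$ is bounded away from zero. Then $\ell(W)$ is bounded.

In either case we have $W_0\le W\le P$, and \eqref{O1}--\eqref{O4} hold on the windows of these
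passages, for one sufficiently large $\Lambda$. Indeed, \eqref{O2} follows from \eqref{rho} and
$K\gtrsim P^2$. The other conditions follow from \eqref{win} and Proposition \ref{prop:align},
since $u\wedge X=u\wedge v$ and $\dot X-\mu\dot u=\dot v$. After enlarging $\Lambda$, all of this
remains true when $R$, $P$ and $W$ are rounded up to powers of two.

A window has length $\eta R/P$, so each of these windows contributes at least $\eta/2$ to
$\int_0^Tf_\Lambda(\Phi_tx)\,dt$. The integral is therefore infinite. This proves (B), and with it
the main theorem.\hfill$\Box$

\begin{remark}[The remaining case]\label{rem:slow}
The exponent $2/3$ comes from the term $R^{1-3\vep/2}$ in \eqref{sum}. It counts messengers whose
speed relative to the target is $O(R^{-\vep/2})$. Their relative kinetic energy need not dominate
the potential, so they need not travel along a line. We cannot exclude that such a messenger is
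captured and revolves about its target many times, while the third cluster changes their
relative angular momentum, until a close encounter occurs.

In \cite[Section 4.3]{Kn} the flight of the messenger is analyzed up to a time at which
$\|q_{C_2}-q_{C_3}\|\ge C\max(K_{C_2,C_3}^{-1/\vep},1)$, where $K_{C_2,C_3}$ is the relative kinetic
energy. It is noted there that this energy has no known lower bound. For the messengers just
described such a time need not exist, and we have not found an argument in \cite{Kn} that
excludes them. We do not know whether the slow orbits form a null set when $d=3$ and
$\vep\le2/3$, and we do not claim a counterexample.\hfill$\Diamond$
\end{remark}

\end{document}
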